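\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\W}{\mathbf W}
\newcommand{\Ds}{\mathcal D}
\newcommand{\Ps}{\mathcal P}
\newcommand{\As}{\mathcal A}
\newcommand{\Ms}{\mathcal M}
\newcommand{\Fs}{\mathcal F}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Hh}{\hat H}
\newcommand{\Ih}{\hat I}

\title{The Gaussian multiple access wire-tap channel at high SNR: exact secrecy regions and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study $K$ single-antenna users sending secret messages over a Gaussian multiple access wire-tap channel whose links have arbitrary strengths. Our object is the secure generalized degrees of freedom (GDoF) region, the leading term of the secrecy capacity region at high SNR. We give a linear programming outer bound that holds for all gains. For every $K$ and almost all gains, the bound is achieved when the gains are fixed and the powers grow at arbitrary unequal rates. It is also achieved when all users except possibly the strongest reach the eavesdropper with equal strength, which includes the general two-user channel. Our main result is that the remaining cases admit no such solution: for one fixed number of users, membership in the secure GDoF region is undecidable. We construct channels and rate points, indexed by an integer, such that the point is achievable for almost all channel coefficients if a fixed program runs forever on that integer, and for no coefficients if it halts. Hence the general channel has no constant-gap capacity formula of the usual kind.
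\end{abstract}

\section{Introduction}
The information-theoretic study of secrecy began with Shannon \cite{shannon}. Wyner \cite{wyner} showed that channel noise can protect a message from a degraded wire-tapper. Csisz\'ar and K\"orner \cite{ck} removed the degradedness assumption, and Leung-Yan-Cheong and Hellman \cite{lh} solved the Gaussian channel. With one transmitter, the secrecy capacity is a difference of two logarithms.

Tekin and Yener \cite{ty07,ty08} introduced the Gaussian multiple access wire-tap channel (GMAC-WT). They determined its secrecy sum capacity in the degraded case. For the general case they proposed \emph{cooperative jamming}, in which some users spend their power on confusing the eavesdropper. Outer bounds for a weak eavesdropper were given in \cite{eu}, and improved random coding regions in \cite{xwc}. The capacity region, and with it the best way to jam, remained unknown.

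He and Yener \cite{hy} found that structured jamming outperforms Gaussian jamming at high power. Xie and Ulukus \cite{xu1,xu2} then used real interference alignment \cite{motahari} to find the secure degrees of freedom region for almost all gains. The largest sum is $K(K-1)/(K(K-1)+1)$. These results treat all links as equally strong.

For other Gaussian networks, the route to a capacity approximation has been to find the GDoF region, in which each link has its own SNR exponent, and then refine it to a constant gap \cite{etw,nm}. Fritschek and Wunder \cite{fw} began this program for two users with equal strengths at the eavesdropper, and their bounds meet for some parameters. Chen and Geng \cite{cg} found the secure GDoF of the symmetric channel with one source and one helper. We know of no published characterization for three or more users with unequal strengths.

Undecidability has so far appeared in rather different settings. Li \cite{li} proved it for network coding. K\"uhne and Yashfe \cite{ky} proved it for entropic and almost multilinear matroids, and Yashfe \cite{yashfe} for limits of entropy functions. In those problems the input describes an arbitrarily large network or matroid. There are also results for channels with memory, for example \cite{majumdar}.

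In this paper, we carry out the GDoF step for two large families of GMAC-WTs, and we prove that it cannot be carried out in general. The undecidable instances are memoryless one-hop channels with two scalar outputs and a fixed number of users. Only the SNR exponents and the rates vary, and no special arithmetic property of the channel coefficients is needed.

\section{Main Results}
The results are the following.
\begin{enumerate}
\item A class of lattice jamming schemes is achievable for almost all coefficients (Theorem \ref{thm:ach}). In these schemes, jamming sent at a high power level can protect messages at a much lower level.
\item For all $K$, all strengths and all coefficients, the secure GDoF region lies in an explicit polytope (Theorem \ref{thm:out}).
\item The polytope is the exact region in two cases (Theorem \ref{thm:exact}):
\begin{itemize}
\item fixed gains and arbitrary power exponents, for any $K$;
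\item equal strengths at the eavesdropper, except possibly for the strongest user.
\end{itemize}
These cases contain the settings of \cite{xu2,fw,cg}.
\item For some fixed $K$, membership in the secure GDoF region is undecidable (Theorem \ref{thm:und}). This is our main result. Its converse part applies to arbitrary codes, with no linearity assumption.
\end{enumerate}

\section{System Model and Problem Statement}
We use the standard form of \cite{ty07}. Over $n$ channel uses, the receiver and the eavesdropper observe
\begin{equation}
\Y=\sum_{k=1}^K\X_k+\mathbf N_M,\qquad \Z=\sum_{k=1}^K\sqrt{h_k}\,\X_k+\mathbf N_W .
\end{equation}
The noises are white Gaussian with unit variance, and $\mathbb E\|\X_k\|^2\le nP_k$. All parties know the gains and the code. Logarithms are to base two.

\subsection{Secrecy Measure}
User $k$ has a message $W_k$, uniform on $\lceil 2^{nR_k}\rceil$ values, and private randomness. All of these are independent. We write $\W=(W_1,\dots,W_K)$ and impose the collective constraint of \cite{ty07}, with no open messages. Thus $(R_1,\dots,R_K)$ is \emph{achievable} if there are codes for which the error probability in decoding $\W$ from $\Y$ and the leakage rate $I(\W;\Z)/n$ both tend to zero. The secrecy capacity region is the closure of the set of achievable rates. A \emph{helper} is a user whose rate is zero.

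\subsection{Preliminary Definitions}
Let $\alpha_k,\beta_k\ge0$ be integers, the \emph{strengths} of user $k$ at the receiver and at the eavesdropper. Rational strengths reduce to integers by scaling. As in \cite{nm}, each gain is a power of two times a \emph{coefficient} $\theta_k\in[1,2]$. For $t=1,2,\dots$ we put
\begin{equation}
\rho=2^t,\qquad \delta_k=\beta_k-\alpha_k,\qquad P_k=\rho^{2\alpha_k},\qquad \sqrt{h_k}=\theta_k\rho^{\delta_k}.
\end{equation}
\begin{definition}
The \emph{secure GDoF region} $\Ds=\Ds(\alpha,\beta,\theta)$ is the set of limits $d=\lim_{t\to\infty}R(t)/t$, where $R(t)$ lies in the secrecy capacity region of the $t$-th channel.
\end{definition}
The set $\Ds$ is closed, and it is closed under decreasing coordinates. Our converses also hold for limits along subsequences of $t$.

We say that a signal of amplitude $\rho^i$ has \emph{level} $i$. Level $i$ of user $k$ appears at level $i$ at the receiver and at level $i+\delta_k$ at the eavesdropper. Put
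\begin{equation}
z_0=\max(0,\delta_1,\dots,\delta_K).
\end{equation}
Jamming below the receiver's noise floor raises the eavesdropper's noise floor to level $z_0$.

\section{Achievable Secrecy Rate Regions}
We describe lattice directions by Laurent polynomials with integer coefficients. For $k\le K$, the indeterminate $x_k$ stands for $\sqrt{h_k}$ and has degree $\delta_k$. Further indeterminates, called \emph{fresh}, may be given any real degrees. The degree of a polynomial $w$ is the largest weighted degree of its monomials. Its \emph{leading form} is the sum of its terms of that degree. Given a \emph{width} $\eta>0$, the \emph{level} of $w$ is $\deg w+\eta$.

\begin{definition}
A \emph{linear scheme} of width $\eta$ consists of a finite set $\As$ of jamming directions, subsets $\As_k\subseteq\As$, and finite sets $\Ms_k$ of message directions, with the following properties.
\begin{itemize}
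\item[(S1)] Every direction in $\As_k\cup\Ms_k$ has level at most $\alpha_k$.
\item[(S2)] The members of $\As,\Ms_1,\dots,\Ms_K$, listed together, have linearly independent leading forms. For each $s\ge0$, at most $s/\eta$ of them have level at most $s$.
\item[(S3)] For each $w\in\Ms_k$, either $x_kw$ has level at most $z_0$, or $x_kw$ is a rational linear combination of the polynomials $x_la$ with $1\le l\le K$ and $a\in\As_l$.
\end{itemize}
\end{definition}
Several users may share a jamming direction, and it then takes up space at the receiver only once. A combination in (S3) may have a much lower level than its terms, because leading forms may cancel. This is how strong jammers protect weak users.

\begin{theorem}\label{thm:ach}
For every linear scheme, $(\eta|\Ms_1|,\dots,\eta|\Ms_K|)\in\Ds$ for almost every $\theta$.
\end{theorem}
\begin{proof} See Appendix \ref{app:ach}. \end{proof}

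\section{Outer Bounds and Exact Regions}
\subsection{The Outer Bound}
Consider numbers $m_{k,i},j_{k,i}\ge0$, indexed by integers $i$, that vanish unless $1\le i\le\alpha_k$. They represent the message entropy and the jamming entropy of user $k$ at level $i$. Put $J_i=\max_kj_{k,i}$. Let $\Ps=\Ps(\alpha,\beta)$ be the set of vectors $d$, with $d_k=\sum_im_{k,i}$, that arise from such numbers subject to
\begin{align}
\sum_{i\le s}\Big(J_i+\sum_km_{k,i}\Big)&\le s &&\text{for all integers } s\ge0,\label{eq:Y}\\
\sum_{z>s}\max_k\big(j_{k,z-\delta_k}+m_{k,z-\delta_k}\big)&\le\sum_{z>s}\sum_kj_{k,z-\delta_k}&&\text{for all integers } s\ge z_0.\label{eq:Z}
\end{align}
This is a polytope. The two conditions are level-by-level versions of the ``role of a helper'' and ``secrecy penalty'' lemmas of \cite{xu1}.

\begin{theorem}\label{thm:out}
For all $\alpha$, $\beta$ and $\theta$, we have $\Ds\subseteq\Ps$.
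\end{theorem}
\begin{proof} See Appendix \ref{app:out}. \end{proof}

\subsection{Exact Regions}
\begin{theorem}\label{thm:exact}
Suppose that (a) $\delta_1=\dots=\delta_K$, or (b) $\beta_1\ge\beta_2=\dots=\beta_K$. Then $\Ds=\Ps$ for almost every $\theta$.
\end{theorem}
Every two-user channel satisfies (b) after relabeling. A fixed channel with growing powers is the case $\delta_k=0$ of (a), where the region takes a simpler form.

\begin{corollary}\label{cor:fixed}
Let $\delta_k=0$ for all $k$, and let $\alpha_1\ge\dots\ge\alpha_K\ge\alpha_{K+1}=0$. For almost every $\theta$, the region $\Ds$ consists of the vectors with $d_k=\sum_{L\ge k}m_k^L$, where $m_k^L,J^L\ge0$ for $1\le k\le L\le K$ and, for every $L$,
\begin{equation}\label{eq:layers}
\sum_{L'\ge L}\Big(J^{L'}+\sum_{k\le L'}m_k^{L'}\Big)\le\alpha_L,\qquad
\sum_{L'\le L}\max_{k\le L'}m_k^{L'}\le\sum_{L'\le L}(L'-1)J^{L'} .
\end{equation}
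The largest sum is
\begin{equation}\label{eq:sum}
\max_{d\in\Ds}\sum_kd_k=\sum_{L=1}^K(\alpha_L-\alpha_{L+1})\frac{L(L-1)}{L(L-1)+1}.
\end{equation}
\end{corollary}
\begin{proof} See Appendix \ref{app:exact} for both statements. \end{proof}

\section{Undecidability of Optimal Cooperative Jamming}
\subsection{The Main Theorem}
\begin{theorem}\label{thm:und}
There exist an integer $K$, a non-recursive set $\Hs$ of positive integers, and vectors $\alpha(\nu),\beta(\nu),d(\nu)\in\mathbb Z_{\ge0}^K$, whose entries are rational polynomials in $\nu$ of degree at most two, such that for every integer $\nu\ge1$:
\begin{enumerate}
\item if $\nu\notin\Hs$, then $d(\nu)\in\Ds(\alpha(\nu),\beta(\nu),\theta)$ for almost every $\theta$;
\item if $\nu\in\Hs$, then $d(\nu)\notin\Ds(\alpha(\nu),\beta(\nu),\theta)$ for every $\theta$.
\end{enumerate}
\end{theorem}
The proof is unaffected by extra users with $\alpha_k=\beta_k=d_k=0$, so the theorem holds for all larger $K$ as well.

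\begin{corollary}\label{cor:noformula}
For this $K$, let $\mathcal T$ be the set of integer triples $(\alpha,\beta,d)$ such that $d\in\Ds$ for almost every $\theta$.
\begin{enumerate}
\item The set $\mathcal T$ is undecidable.
\item No algorithm can produce, from $(\alpha,\beta)$, a finite system of rational polynomial inequalities, with or without auxiliary variables, that describes $\Ds$ for almost every $\theta$.
\item The set $\mathcal T$ is not the set of integer points of any semialgebraic set.
\end{enumerate}
\end{corollary}
\begin{proof}
The first claim is immediate. The second follows from it by Tarski's decision procedure. For the third, the values of $\nu$ at which a polynomial curve lies in a semialgebraic set form a finite union of intervals. This would make $\Hs$ finite or cofinite.
\end{proof}
In particular, $\Ps$ is not always achievable, and neither is any other computable outer polytope. A constant-gap result of the usual kind is a fixed list of rate inequalities, with right-hand sides built from logarithms of polynomials in the powers and gains. Dividing by $t$ would turn such a list into a description that the corollary excludes.

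\subsection{Reduction Through Rank Systems}
Helpers that share a level at the receiver without wasting space must use essentially the same subgroup. The eavesdropper observes sums of these subgroups. We choose the strengths and rates so as to prescribe the sizes of those sums.

\begin{definition}
A \emph{rank system} consists of a finite set of \emph{points}, an integer $\mu\ge1$, and a finite list of sets $C$ of points, called \emph{constraints}. Each constraint has an integer value $r_C$ with $\mu\le r_C\le\mu|C|$, and each point belongs to some constraint.

The system is \emph{approximately representable} if, for every $\varepsilon>0$, there are an integer $N\ge1$ and subspaces $G_p$ of a rational vector space such that
\[
\dim G_p=\mu N\ \text{ for every point } p,\qquad \Big|\dim\sum_{p\in C}G_p-r_CN\Big|\le\varepsilon N\ \text{ for every } C .
\]
A \emph{ranked family} is a family $\Fs$ of subgroups of an abelian group, containing $0$ and closed under sums and intersections, together with a function $r:\Fs\to[0,\infty)$. We require that $r(0)=0$, that $r(G)<r(G')$ whenever $G\subsetneq G'$, and that
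\[
r(G+G')+r(G\cap G')=r(G)+r(G').
\]
The system is \emph{realizable} if some ranked family has members $G_p$ with $r(G_p)=\mu$ and $r(\sum_{p\in C}G_p)=r_C$ for all $p$ and $C$.
\end{definition}

\begin{proposition}\label{prop:channel}
To every rank system one can associate nonnegative integer vectors $\alpha,\beta,d$ with the following properties. For given points and constraints, $K$ is fixed, and the entries are linear functions of $\mu$ and the values $r_C$. If the system is approximately representable, then $d\in\Ds$ for almost every $\theta$. If $d\in\Ds$ for some $\theta$, then the system is realizable.
\end{proposition}
\begin{proof} See Appendices \ref{app:groups} and \ref{app:channel}. \end{proof}

\begin{proposition}\label{prop:program}
There are a non-recursive set $\Hs$ and rank systems $\Sigma(\nu)$, $\nu\ge1$, all with the same points and constraints, in which $\mu$ and the values $r_C$ are rational polynomials in $\nu$ of degree at most two. If $\nu\notin\Hs$, then $\Sigma(\nu)$ is approximately representable. If $\nu\in\Hs$, then $\Sigma(\nu)$ is not realizable.
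\end{proposition}
\begin{proof} See Appendix \ref{app:program}. \end{proof}

Theorem \ref{thm:und} follows by applying Proposition \ref{prop:channel} to $\Sigma(\nu)$.

The use of approximate linear representations in an undecidability proof follows K\"uhne and Yashfe \cite{ky}. Encoding operator equations by subspaces is the classical method of von Staudt and von Neumann \cite{vn}. Simulating counters by iterated commutators is Kharlampovich's idea \cite{kharlampovich}. The additional steps here are the embedding into a scalar channel, the extraction of subgroups from arbitrary codes, and the encoding of the program's input in the ranks alone, which keeps $K$ fixed.

\section{Numerical Results}
We illustrate Corollary \ref{cor:fixed} with three users and fixed generic gains. For $\alpha=(1,1,1)$, formula \eqref{eq:sum} gives the value $6/7$ of \cite{xu1}. For $\alpha=(3,2,1)$ it gives $0+2/3+6/7=32/21$. The top layer, which only one user can reach, contributes nothing.

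Next let users 1 and 2 be helpers. With $\alpha=(1,1,1)$, user 3 obtains $2/3$. With $\alpha=(2,2,1)$, the choice $J^2=m_3^3=1$ satisfies \eqref{eq:layers}. User 3 then obtains $d_3=1$, as it would without an eavesdropper. All the protection comes from jamming in the layer above its own signal.

\section{Conclusion}
We determined the secure GDoF region of the GMAC-WT for almost all fixed gains with arbitrary power exponents, and for channels with equal strengths at the eavesdropper. We also showed that, for a fixed number of users and general strengths, the region is undecidable. The obstruction lies in cooperative jamming itself, since aligned jamming signals can be forced to carry out an arbitrary computation.

The number of users in Theorem \ref{thm:und} is large, and we do not know the least possible value. By Theorem \ref{thm:exact} it is at least three. The theorem concerns exact membership of rate vectors. It does not decide whether the region can be approximated numerically to any given accuracy, or whether the unweighted sum GDoF has a formula.

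\appendices
\section{Achievable Rates}\label{app:ach}
Let the scheme use the indeterminates $x_1,\dots,x_p$. Substitute $x_i=\theta_i\rho^{\deg x_i}$, where $\theta_{K+1},\dots,\theta_p\in[1,2]$ are design parameters. Then $|w|=O(\rho^{\deg w})$ for each direction $w$. After multiplying the message directions by a positive integer, we may assume that the combinations in (S3) have integer coefficients. Fix a small rational $\varepsilon>0$. Implied constants do not depend on $t$.

\subsection{Minimum Distance}
We use the following case of the nondivergence theorem of Kleinbock and Margulis \cite[Theorem 5.2 and Section 3]{km}. For a discrete subgroup of $\mathbb R^M$, let $\|\cdot\|$ denote the largest absolute value of its Pl\"ucker coordinates.

\begin{lemma}[\cite{km}]\label{lem:km}
Let $B\subset\mathbb R^p$ be a ball. Let $g(\theta)$ be an $M\times M$ matrix of polynomials of degree at most $D$, invertible on the concentric ball of $3^M$ times the radius. Suppose that $\sup_{\theta\in B}\|g(\theta)\Gamma\|\ge c>0$ for every nonzero primitive subgroup $\Gamma\subseteq\mathbb Z^M$. Then the set of $\theta\in B$ for which $g(\theta)\mathbb Z^M$ has a nonzero vector of norm less than $\lambda$ has measure at most $C\lambda^a$. Here $C,a>0$ depend only on $B,M,D$ and $c$.
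\end{lemma}

List all directions as $w_1,\dots,w_{M-1}$ in order of increasing degree. Append a fresh indeterminate $w_M$ of sufficiently large degree. By (S2), $\deg w_r\ge(r-1)\eta$ for every $r$. Define
\[
g(\theta)q=\Big(\rho^{-\eta}q_1,\dots,\rho^{-\eta}q_{M-1},\ \sum_{i\le M}q_iw_i\Big).
\]
Multiplying the last row by a fixed monomial in $\theta$ makes $g$ polynomial and changes norms by bounded factors. Cover $[1,2]^p$ by finitely many balls whose enlargements lie in the positive orthant, where $g$ is invertible.

Let $\Gamma$ have rank $r$. Choose an index set $I$ at which its Pl\"ucker coordinate is nonzero, and put $i^*=\max I\ge r$. The coordinate of $g\Gamma$ indexed by $(I\setminus\{i^*\})\cup\{M\}$ has the form $\rho^{-(r-1)\eta}\sum_iq_iw_i$, with integers $q_i$ and $q_{i^*}\ne0$. The leading forms are independent, so $\sum_iq_iw_i$ has degree at least $\deg w_r$. As a Laurent polynomial in $\theta$, it therefore has a coefficient of absolute value at least $\rho^{\deg w_r}\ge\rho^{(r-1)\eta}$. All norms on a fixed finite-dimensional space of Laurent polynomials are equivalent. Hence the hypothesis of Lemma \ref{lem:km} holds with $c$ independent of $t$.

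Apply the lemma with $\lambda$ a constant multiple of $\rho^{-\varepsilon}$. The resulting bounds are summable in $t$. By the Borel--Cantelli lemma, for almost every $\theta$ and all large $t$,
\begin{equation}\label{eq:dist}
\Big|\sum_{i<M}q_iw_i\Big|\ge\rho^{-\varepsilon}\quad\text{for all nonzero integer vectors $q$ with }|q_i|\le K\rho^{\eta-\varepsilon}.
\end{equation}
By Fubini's theorem, for almost every $(\theta_1,\dots,\theta_K)$ we can choose the design parameters so that this holds for every rational $\varepsilon$.

\subsection{Encoding and Secrecy}
Put $Q=\lfloor\rho^{\eta-\varepsilon}\rfloor$. In each channel use, user $k$ sends
\[
X_k=\gamma\Big(\sum_{w\in\Ms_k}V_ww+\sum_{a\in\As_k}U_{k,a}a+E_k\Big).
\]
The $V_w$ and $U_{k,a}$ are uniform on $\{0,\dots,Q-1\}$, the $E_k$ are uniform on $[0,1]$, and all are independent. By (S1), a small constant $\gamma>0$ meets the power constraints. Write $V_k=(V_w)_{w\in\Ms_k}$ and $V=(V_1,\dots,V_K)$.

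By \eqref{eq:dist}, the receiver sees a $\gamma\rho^{-\varepsilon}$-separated constellation in noise of bounded variance, and the constellation point determines $V$. Revealing the noise to precision $\gamma\rho^{-\varepsilon}/2$ identifies the point. Thus $H(V|Y)\le\varepsilon t+O(1)$.

At the eavesdropper, the message symbols of the second kind in (S3) shift the vector $U=(U_{k,a})$ by an integer vector $S$ with entries $O(Q)$. So $Z$ is a function of $U+S$ and an independent remainder $G$. The remainder is the sum of the other message terms, the terms containing $E_k$, and the noise. We have $H(U+S)-H(U)=O(1)$. Also $G$ has variance $O(\rho^{2z_0})$, while $h(G|V)\ge z_0t-O(1)$ by the definition of $z_0$. Therefore $I(V;Z)=O(1)$.

We now use the standard random coding region for the multiple access wire-tap channel; see \cite{xwc}, and \cite{xu1} for its use with discrete inputs and Gaussian outputs. For independent inputs $V_k$, it contains all rates with
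\[
\sum_{k\in\mathcal S}R_k<I(V_{\mathcal S};Y|V_{\mathcal S^c})-I(V_{\mathcal S};Z)\quad\text{for all nonempty }\mathcal S .
\]
We apply it to the users with $\Ms_k\ne\emptyset$, regarding the $U_{k,a}$ and $E_k$ as part of the channel. The rates $R_k=H(V_k)-H(V|Y)-I(V;Z)-1$ satisfy these inequalities, and $\liminf R_k/t\ge(\eta-\varepsilon)|\Ms_k|-\varepsilon$. Letting $\varepsilon\to0$ proves Theorem \ref{thm:ach}.\hfill$\square$

\section{Outer Bounds}\label{app:out}
Fix $d\in\Ds$. For each $t$ choose a code with rates $td+o(t)$ and with a block length $n=n_t$ so large that $H(\W|\Y)\le n$ and $I(\W;\Z)\le n$. Fix a nonprincipal ultrafilter on the indices $t$. Let $\Hh$ and $\Ih$ denote the limits of $H/(nt)$ and $I/(nt)$ along it. A quantity is \emph{negligible} if this normalized limit is zero.

Write $[\mathbf S]_i=\lfloor\mathbf S/\rho^i\rfloor$, taken componentwise. Then $[\mathbf S]_i$ is a function of $[\mathbf S]_{i-1}$. An integer vector of length $n$ with second moment $O(n)$ has entropy $O(n)$. This gives a rounding rule that we use throughout:
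\begin{itemize}
\item[(R)] If $\mathbf S$ is a linear combination of $\mathbf S_1,\dots,\mathbf S_l$ with bounded coefficients, plus a vector of second moment $O(n)$, then $\Hh(\lfloor\mathbf S\rfloor\mid\lfloor\mathbf S_1\rfloor,\dots,\lfloor\mathbf S_l\rfloor)=0$.
\end{itemize}
In particular, $\Hh([\X_k]_i)=0$ for $i\ge\alpha_k$. Moreover,
\[
I(\W;\Y|[\Y]_0)\le h(\Y|[\Y]_0)-h(\mathbf N_M)+H([\Y]_0|\X_1,\dots,\X_K)=O(n),
\]
since $h(\Y|[\Y]_0)\le0$. Hence $\Hh(\W|[\Y]_0)=0$. For $i\ge1$ and $z>z_0$, define
\begin{align*}
j_{k,i}&=\Hh([\X_k]_{i-1}\mid[\X_k]_i,W_k),& m_{k,i}&=\Ih(W_k;[\X_k]_{i-1}\mid[\X_k]_i),\\
\omega_i&=\Hh([\Y]_{i-1}\mid[\Y]_i,\W),&\zeta_z&=\Hh([\Z]_{z-1}\mid[\Z]_z).
\end{align*}
By secrecy, $\zeta_z$ does not change if we also condition on $\W$.

\begin{lemma}\label{lem:profile}
The numbers $m_{k,i}$ and $j_{k,i}$ vanish for $i>\alpha_k$, and they satisfy $d_k=\sum_im_{k,i}$ and \eqref{eq:Y}. In addition:
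\begin{itemize}
\item[(a)] $\omega_i\ge J_i$ for each $i$, and $\sum_i\omega_i\le\max_k\alpha_k-\sum_kd_k$;
\item[(b)] $\zeta_z\ge\max_k(j_{k,z-\delta_k}+m_{k,z-\delta_k})$ for $z>z_0$;
\item[(c)] for $s\ge z_0$ and $T_s=([\X_k]_{s-\delta_k})_{k\le K}$,
\[
\sum_{z>s}\Big(\sum_kj_{k,z-\delta_k}-\zeta_z\Big)=\Hh(T_s\mid[\Z]_s,\W)\ge0 .
\]
\end{itemize}
\end{lemma}
\begin{proof}
Given the other inputs, $[\X_k]_0$ determines $[\Y]_0$ up to negligible entropy. Those inputs are independent of $(W_k,\X_k)$, so $\Hh(W_k|[\X_k]_0)=0$. The chain rule gives $\Hh(W_k|[\X_k]_s)=\sum_{i\le s}m_{k,i}$. Taking $s=\alpha_k$ yields $d_k=\sum_im_{k,i}$.

In $\omega_i$, condition further on $[\X_k]_i$ and on all the other inputs. By (R), $[\Y]_i$ then has negligible entropy, and $[\Y]_{i-1}$ determines $[\X_k]_{i-1}$ up to negligible entropy. Thus $\omega_i\ge j_{k,i}$. The same argument for $\Z$, without conditioning on $\W$, gives (b). The rest of (a) follows from
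\[
\sum_i\omega_i=\Hh([\Y]_0|\W)=\Hh([\Y]_0)-\sum_kd_k .
\]

Let $T=([\X_k]_s)_{k\le K}$. For $i\le s$, the argument just given still applies when $T$ is included in the conditioning of $\omega_i$. Therefore
\[
s\ge\Hh([\Y]_0|T)=\Hh(\W|T)+\Hh([\Y]_0|T,\W)\ge\sum_{i\le s}\sum_km_{k,i}+\sum_{i\le s}J_i ,
\]
which is \eqref{eq:Y}. Finally, independence gives $\Hh(T_s|\W)=\sum_{z>s}\sum_kj_{k,z-\delta_k}$, secrecy gives $\Hh([\Z]_s|\W)=\sum_{z>s}\zeta_z$, and (R) gives $\Hh([\Z]_s|T_s)=0$. This proves (c).
\end{proof}
Parts (b) and (c) imply \eqref{eq:Z}, which proves Theorem \ref{thm:out}.\hfill$\square$

\section{Exact Regions}\label{app:exact}
Take $d\in\Ps$ with associated numbers $m_{k,i},j_{k,i}$, and let $\eta=1/N$ with $N$ large. When $i+\delta_k\le z_0$, give user $k$ a set of $\lfloor m_{k,i}/\eta\rfloor$ fresh message directions of level $i$. These satisfy the first alternative of (S3).

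The constructions below use at most $J_i/\eta$ jamming directions of level $i$. We discard message directions of user $k$ at level $i$ beyond $m_{k,i}/\eta$. The counting condition in (S2) then follows from \eqref{eq:Y}. Only countably many schemes occur, so one null set of coefficients covers them all.

We need an elementary transport fact. If two finite nonnegative sequences satisfy $\sum_{i>s}a_i\le\sum_{i>s}b_i$ for all $s$, then the mass of $a$ can be moved to equal or higher indices so as to fit under $b$. To see this, assign the mass greedily from the top.

\subsection{Equal Strengths at the Eavesdropper}
Assume (b). At eavesdropper levels above $\max(\beta_2,z_0)$ only user 1 is present. By \eqref{eq:Z} there is no message mass at those levels, and they contribute equally to the two sides of \eqref{eq:Z}. All users are present at the levels $z_0<z\le\beta_2$. For each $k$ and $s\ge z_0$, \eqref{eq:Z} gives
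\[
\sum_{s<z\le\beta_2}m_{k,z-\delta_k}\le\sum_{s<z\le\beta_2}\sum_{l\ne k}J_{z-\delta_l}.
\]
Moving message mass upward preserves \eqref{eq:Y}. So we may assume that $m_{k,z-\delta_k}\le\sum_{l\ne k}J_{z-\delta_l}$ at each of these levels.

Take $\lfloor J_i/\eta\rfloor$ fresh jamming directions of level $i$, and give them to every user $l$ with $\alpha_l\ge i$. At level $z-\delta_k$, user $k$ chooses its message directions among the monomials $x_la/x_k$, where $l\ne k$ and $a$ is a jamming direction of level $z-\delta_l$. All the directions are distinct monomials, so this is a linear scheme. Its rates tend to $d$ as $\eta\to0$.

\subsection{Equal Gain Exponents}
Assume (a), with common value $\delta$, and order the users by decreasing $\alpha_k$. Let $L_i$ be the number of users with $\alpha_k\ge i$, and put $\bar m_i=\max_km_{k,i}$. By \eqref{eq:Z},
\begin{equation}\label{eq:Zeq}
\sum_{i>s}\bar m_i\le\sum_{i>s}(L_i-1)J_i\qquad(s\ge z_0-\delta).
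\end{equation}
The transport fact gives numbers $\varphi_{i,i'}\ge0$, for $z_0-\delta<i'\le i\le\alpha_1$, with
\[
\sum_{i'}\varphi_{i,i'}\le J_i,\qquad\sum_i(L_i-1)\varphi_{i,i'}\ge\bar m_{i'}.
\]

Fix $(i,i')$ with $L=L_i\ge2$. As in asymptotic alignment \cite{cj}, take a large box $F$ in the lattice $\{g\in\mathbb Z^L:\sum_lg_l=0\}$. The monomials $x^g=\prod_{l\le L}x_l^{g_l}$, $g\in F$, have degree zero. Let $e_l$ be the unit vectors, and call $h\in\mathbb Z^L$ \emph{interior} if $h-e_l\in F$ for all $l\le L$. For a large enough box there are at least $(1-\varepsilon)|F|$ interior points.

Take a fresh indeterminate $b$ of level $i$, and fresh indeterminates $f_g$ of level $i'$ for $g\in F$. Users $1,\dots,L$ all jam in the directions
\[
a_g=x^g(b+f_g),\qquad g\in F .
\]
For each user $k$ with $\alpha_k\ge i'$, put $k'=k$ if $k\le L$, and $k'=1$ otherwise. For interior $h$ and for $l\le L$ with $l\ne k'$, give user $k$ the direction
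\[
x_k^{-1}\big(x_la_{h-e_l}-x_{k'}a_{h-e_{k'}}\big)=x_k^{-1}x^h\big(f_{h-e_l}-f_{h-e_{k'}}\big).
\]
It is homogeneous of level $i'$ and satisfies (S3). Its first monomial is $x^g(x_l/x_k)f_g$ with $g=h-e_l$. This monomial determines $(g,l,k)$ and occurs in no other direction. Likewise, $x^gb$ occurs only in $a_g$. Hence the leading forms are independent.

Use $\lfloor\varphi_{i,i'}/(\eta|F|)\rfloor$ copies of this construction, each with its own fresh indeterminates. As $\eta\to0$, every user present at level $i'$ is offered a rate of at least $(1-\varepsilon)\bar m_{i'}$ there. Letting $\varepsilon\to0$ completes the proof of Theorem \ref{thm:exact}.\hfill$\square$

\subsection{Proof of Corollary \ref{cor:fixed}}
Given a point of $\Ps$, let $m_k^L$ and $J^L$ be the sums of $m_{k,i}$ and $J_i$ over $\alpha_{L+1}<i\le\alpha_L$. Then \eqref{eq:layers} follows from \eqref{eq:Y} at $s=\alpha_L$ and \eqref{eq:Zeq} at $s=\alpha_{L+1}$. Conversely, place the mass of layer $L$ at level $\alpha_L$, and let every user present at a level take the full jamming mass of that level. Then \eqref{eq:layers} gives \eqref{eq:Y} and \eqref{eq:Z}.

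Put $\lambda_L=L(L-1)/(L(L-1)+1)$, which increases with $L$, and $\kappa_L=L/(L(L-1)+1)$, which decreases. Since $L(1-\lambda_L)=\kappa_L$ and $(L-1)\kappa_L=\lambda_L$,
\[
\sum_km_k^L\le\lambda_L\Big(J^L+\sum_km_k^L\Big)+\kappa_L\Big(\max_km_k^L-(L-1)J^L\Big).
\]
Summation by parts with \eqref{eq:layers} gives the upper bound in \eqref{eq:sum}. It is attained by $J^L=(\alpha_L-\alpha_{L+1})(1-\lambda_L)$ and $m_k^L=(L-1)J^L$.\hfill$\square$

\section{Subgroups From Entropy}\label{app:groups}
We keep the block lengths and the ultrafilter of Appendix \ref{app:out}. An \emph{object} $A$ is a sequence of $\mathbb Z^{n_t}$-valued random variables, with discrete side information $C_A$, such that $|A|:=\Hh(A|C_A)$ is finite. Let $A\oplus B$ be the sum of independent copies of $A$ and $B$, with both pieces of side information. Always $|A\oplus B|\ge\max(|A|,|B|)$. Write $A\preceq B$ if $|A\oplus B|=|B|$. Call two objects \emph{equivalent} if each is $\preceq$ the other, and call $A$ \emph{flat} if $A\preceq A$.

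We use the Kaimanovich--Vershik inequality and Ruzsa's triangle inequality \cite{kv,tao}. After averaging over the side information, they read
\begin{align}
|A\oplus B\oplus C|+|B|&\le|A\oplus B|+|B\oplus C|,\label{eq:kv}\\
|A\oplus(-C)|+|B|&\le|A\oplus B|+|B\oplus C|.\label{eq:ruzsa}
\end{align}
We also use the strong functional representation lemma of Li and El Gamal \cite{le}. It states that if $I=I(\xi;S)<\infty$, then there is a variable $U$, independent of $\xi$, such that $S$ is a function of $(\xi,U)$ and $H(S|U)\le I+\log(I+1)+4$.

The next lemma is in the spirit of Hutchinson's embedding of modular lattices into subgroup lattices \cite{hutchinson}. We give a direct proof.

\begin{lemma}\label{lem:groups}
The relation $\preceq$ is transitive, and sums of flat objects are flat. There are a ranked family $\Fs$ and a map $A\mapsto\bar A$ from flat objects to $\Fs$ such that $r(\bar A)=|A|$ and $\overline{A\oplus B}=\bar A+\bar B$. Equivalent objects have the same image.
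\end{lemma}
\begin{proof}
\emph{Order and sums.} Inequality \eqref{eq:kv} gives three rules directly. The relation $\preceq$ is transitive. If $A\preceq B$, then $A\preceq B\oplus C$. If $A\preceq C$ and $B\preceq C$, then $A\oplus B\preceq C$. Hence, for flat $A$ and $B$, the sum $A\oplus B$ is flat and is their least upper bound. Taking all three objects equal in \eqref{eq:ruzsa} shows that a flat object is equivalent to its negative.

\emph{Meets.} Let $A,B$ be flat, and put $\lambda=|A|+|B|-|A\oplus B|$. If $T\preceq A$ and $T\preceq B$, then \eqref{eq:kv}, with $T$ in the middle, gives $|T|\le\lambda$.

Take $A$ and $B$ independent, and let $A\wedge B$ be the variable $A$ with side information $(C_A,C_B,A-B)$. Then $|A\wedge B|=|A|+|B|-|A\oplus(-B)|=\lambda$. Dropping side information shows that $A\wedge B\preceq A$. The variable differs from $B$ by a function of the side information, so also $A\wedge B\preceq B$. If $T\preceq A,B$, then $T\oplus(A\wedge B)\preceq A,B$, so its size is at most $\lambda$. This says that $T\preceq A\wedge B$. Thus $A\wedge B$ is flat, and it is the greatest lower bound of $A$ and $B$ among all objects.

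\emph{Removing side information.} Let $A$ be flat, let $A'$ be an independent copy, and let $A_c$ have the law of $A$ given $C_A=c$. The quantities
\[
H(A_c+A'|C_{A'})-H(A'|C_{A'}),\qquad H(A_c+A'|C_{A'})-H(A_c)
\]
are nonnegative, and their averages over $c$ are negligible. For each $t$ choose $c$ at which their sum is at most its average. This gives an equivalent object with no side information.

\emph{The group.} Consider sequences $\xi$ of $\mathbb Z^{n_t}$-valued random variables on $[0,1]^{\mathbb N}$, each depending on finitely many coordinates, with $\Hh(\xi)<\infty$. They form an abelian group under pointwise addition. For flat $A$, let $\tilde A=\{\xi:\xi\preceq A\}$. Membership means that $\Ih(\xi;\xi+A|C_A)=0$ when $A$ is independent of $\xi$.

Let $\xi,\xi'\in\tilde A$, possibly dependent, and let $A,A'$ be copies independent of them and of each other. By data processing,
\[
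\Ih(\xi,\xi';\xi+\xi'+A+A'\mid C_A,C_{A'})\le\Ih(\xi;\xi+A|C_A)+\Ih(\xi';\xi'+A'|C_{A'})=0 .
\]
So $\xi+\xi'\preceq A\oplus A\preceq A$. Also $-\xi\preceq-A\preceq A$. Therefore $\tilde A$ is a subgroup. It contains $\tilde 0=\{\xi:\Hh(\xi)=0\}$, and we put $\bar A=\tilde A/\tilde 0$.

By the previous step, $\tilde A$ contains an element equivalent to $A$. So $\bar A\subseteq\bar B$ exactly when $A\preceq B$. If $A\preceq B$ and $|A|=|B|$, then $B\preceq A$. Hence $r(\bar A)=|A|$ is well defined and strictly increasing. The meet property gives $\bar A\cap\bar B=\overline{A\wedge B}$. Modularity of $r$ will follow from $|A\wedge B|=\lambda$ once we show that $\overline{A\oplus B}=\bar A+\bar B$.

\emph{Decomposing an element.} The inclusion $\bar A+\bar B\subseteq\overline{A\oplus B}$ is clear. For the reverse inclusion, let $\xi\preceq A\oplus B$, where $A$ and $B$ have no side information. Take $\xi,A,B$ independent and put $S=\xi+A+B$. Then $I(\xi;S)$ is negligible. So there is $U$, independent of $\xi$, with $H(S|U)$ negligible. Couple $(A,B)$ to $U$ through $(\xi,S)$. With fresh copies $A'$ and $B'$, the quantities
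\[
H(S|U=u),\qquad H(A+A'|U=u)-H(A'),\qquad H(B+B'|U=u)-H(B')
\]
are nonnegative and have negligible averages. For each $t$ fix $u$ at which their sum is at most its average and at which $\xi$ keeps its original law. Using one unused coordinate of $[0,1]^{\mathbb N}$, generate $(A,B)$ from its conditional law given $\xi$ and $U=u$. We obtain elements $A^*\in\tilde A$, $B^*\in\tilde B$ and $S^*\in\tilde0$ with $\xi=S^*-A^*-B^*$, as required.
\end{proof}

\section{The Channel of a Rank System}\label{app:channel}
We prove Proposition \ref{prop:channel}.

\subsection{Construction}
Form the bipartite graph whose vertices are the points and the constraints, with an edge $\{p,C\}$ whenever $p\in C$. Put $r_p=\mu$ for each point. Let $g_u$ be the number of edges at vertex $u$, so that $r_u\le\mu g_u$. Number the vertices $u=1,2,\dots$ and, separately, the edges $e=1,\dots,E$. Define
\[
\Delta=\mu\max_ug_u,\qquad c_u=2\Delta\cdot4^u,\qquad c=\max_uc_u,\qquad z_u=3c-c_u .
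\]
A \emph{demand} is a pair (top, size). We list the following demands in a fixed order:
\begin{itemize}
\item for each vertex $u$, the \emph{upper demand} $(z_u,\,r_u)$ and the \emph{lower demand} $(z_u-\Delta,\ \mu g_u-r_u)$;
\item for each edge $e=\{u,v\}$, the \emph{edge demand} $((3e+4)c-c_u-c_v,\ \mu)$.
\end{itemize}
Let $\Lambda_0=(3E+4)c$. Let $\Lambda_1$ be $\Lambda_0$ plus the total size of the demands, and let $\Lambda_2=\Lambda_1+3c$. For $e=\{u,v\}$ put $y_e=\Lambda_2-c_u-c_v$, and call $(y_e-\mu,y_e]$ the \emph{slot} of $e$. The slots lie in $(\Lambda_1,\Lambda_2]$, and their tops differ by nonzero multiples of $2\Delta$. The users are as follows.
\begin{center}
\begin{tabular}{llll}
\hline
user & $\alpha_k$ & eavesdropper link & $d_k$\\
\hline
lower filler & $\Lambda_0$ & $\beta_k=0$ & $\Lambda_0$\\
sender of a demand & $\Lambda_0+{}$sum of the sizes up to and including its own & $\beta_k={}$its top & its size\\
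upper filler & $\Lambda_2$ & $\beta_k=0$ & $3c-E\mu$\\
helper of vertex $u$ & $\Lambda_2$ & $\delta_u=c_u-\Lambda_1$ & $0$\\
helper of edge $e$ & $y_e$ & $\delta_e=(3e+1)c-\Lambda_1$ & $0$\\
\hline
\end{tabular}
\end{center}
All the $\alpha_k,\beta_k,d_k$ are nonnegative integers that depend linearly on $\mu$ and the $r_C$. All $\delta_k\le0$, so $z_0=0$. Note that $\sum_kd_k=\Lambda_2-E\mu$. Note also that $y_e+\delta_v=z_u$ for $e=\{u,v\}$, and that $y_e+\delta_e$ is the top of the edge demand of $e$.

\subsection{Achievability}
Take subspaces $G_p$ representing the system with parameters $\varepsilon$ and $N$, and set $\eta=1/N$. Identify the ambient space with the span of fresh indeterminates of common level $3c-\Lambda_1$. For an edge $e$ containing the point $p$, let $b_{e,1},\dots,b_{e,\mu N}$ be an integer basis of $G_p$. Let $f_{e,i}$ be fresh indeterminates of level $3c-\Lambda_1-\Delta$. For $e=\{u,v\}$, give the jamming directions
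\[
a_{e,i}=(x_ux_v)^{-1}(b_{e,i}+f_{e,i}),\qquad1\le i\le\mu N,
\]
to the helpers $u$, $v$ and $e$. These directions have level $y_e$.

Fix a vertex $u$. Its neighbors produce, at the eavesdropper, the $\mu g_uN$ polynomials $x_u^{-1}(b_{e,i}+f_{e,i})$ with $e\ni u$. These have level $z_u$. The vectors $b_{e,i}$ span a space of dimension within $\varepsilon N$ of $r_uN$. So at least $(r_u-\varepsilon)N$ of the polynomials have independent leading forms, and we assign them to the upper demand.

Each linear relation among the $b_{e,i}$ gives a combination that involves only the $f_{e,i}$. This yields at least $(\mu g_u-r_u-\varepsilon)N$ independent homogeneous polynomials of level $z_u-\Delta$, which we assign to the lower demand. To the edge demand of $e$ we assign the $\mu N$ polynomials $x_ea_{e,i}$.

Sender $k$ keeps as many of its assigned polynomials as possible, up to $d_kN$, and divides them by $x_k$. The resulting directions have level $\alpha_k$. Each filler takes $d_kN$ fresh directions of level $\alpha_k$. Conditions (S1) and (S3) hold by construction.

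The leading forms of the jamming directions are independent, because different edges have different factors $(x_ux_v)^{-1}$. The indeterminate $x_k$ of a sender occurs only in that sender's directions. Hence all leading forms are independent. The counting condition in (S2) holds because the lower filler and the senders are stacked up to $\Lambda_1$, the slots are disjoint, and the upper filler takes the remaining space. Theorem \ref{thm:ach} gives rates of at least $d_k-\varepsilon$. Letting $\varepsilon\to0$, we get $d\in\Ds$ for almost every $\theta$.

\subsection{Converse}
Suppose that $d\in\Ds$ for some $\theta$. We use the codes and quantities of Appendix \ref{app:out}.

\emph{Step 1: the messages occupy their windows.} Let $s$ be $\Lambda_0$ or the value $\alpha_k$ of a sender. The rates of the users with $\alpha_l\le s$ add up to exactly $s$. By \eqref{eq:Y}, there is no other message mass and no jamming at levels up to $s$. Hence $J_i=0$ for $i\le\Lambda_1$, and the mass of sender $k$ lies in $(\alpha_k-d_k,\alpha_k]$. By Lemma \ref{lem:profile}(b),
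\begin{equation}\label{eq:window}
\sum_{\beta_k-d_k<z\le\beta_k}\zeta_z\ge d_k\quad\text{for every sender }k .
\end{equation}

\emph{Step 2: the jamming occupies the slots.} Only the helpers can have jamming at positive eavesdropper levels. That of the vertex helpers lies in $(0,4c]$, and that of edge helper $e$ lies in $((3e+1)c,(3e+4)c]$. So at each level $z>4c$ at most one user jams, and Lemma \ref{lem:profile}(b) gives $\zeta_z\ge\sum_kj_{k,z-\delta_k}$. By Lemma \ref{lem:profile}(c) with $s=4c$, equality holds at each such level.

Applied to the edge demand, \eqref{eq:window} now shows that helper $e$ has jamming mass at least $\mu$ in the slot of $e$. But Lemma \ref{lem:profile}(a) gives $\sum_iJ_i\le\sum_i\omega_i\le E\mu$. Therefore $\omega_i=J_i$ for all $i$, these numbers vanish outside the slots, and they sum to $\mu$ over each slot.

\emph{Step 3: all remaining inequalities are tight.} Split $(0,4c]$ into \emph{blocks} $(z-2\Delta,z]$, with $z$ a multiple of $2\Delta$. The jamming of vertex helper $l$ in the slot of $\{u,v\}$ arrives in the upper half of the block with top $3c-c_u-c_v+c_l$.

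By uniqueness of base-four expansions, a sum of at most three of the numbers $c_u$ determines its terms. It follows that the block with top $z_u$ receives exactly the contributions of the neighbors $l$ of $u$, each from the slot of $\{u,l\}$. It also follows that every other block receives at most one (helper, slot) contribution.

In the block with top $z_u$, the total jamming mass is at most $\mu g_u$. By \eqref{eq:window}, the $\zeta_z$ sum to at least $r_u$ over its upper half and to at least $\mu g_u-r_u$ over its lower half. In every other block, Lemma \ref{lem:profile}(b) shows that the $\zeta_z$ sum to at least the jamming mass. Lemma \ref{lem:profile}(c) with $s=0$ therefore forces equality in every block. For each vertex $u$ we conclude:
\begin{itemize}
\item[(i)] every neighbor $l$ of $u$ has jamming mass exactly $\mu$ in the slot of $\{u,l\}$;
\item[(ii)] $\Hh([\Z]_{z_u-\Delta}\mid[\Z]_{z_u},\W)=r_u$;
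\item[(iii)] $\Hh(T_{z_u}\mid[\Z]_{z_u},\W)=0$.
\end{itemize}

\emph{Step 4: the subgroups.} For each edge $e=\{u,l\}$ and each ordering of its ends, define the object
\[
A_{ul}=[\theta_u\theta_l\X_l]_{y_e-\Delta}\quad\text{with side information }([\X_l]_{y_e},W_l).
\]
By (i) and (R), $|A_{ul}|=\mu$.

Step 2 gives $\Hh([\Y]_{y_e-\Delta}\mid[\Y]_{y_e},\W)=\mu$. Condition further on the side information of $A_{ul}$ and $A_{lu}$, and on the inputs of all users other than $u$ and $l$. By (R), $[\Y]_{y_e}$ then has negligible entropy, and $[\Y]_{y_e-\Delta}$ determines $A_{ul}+A_{lu}$ up to negligible entropy. Hence $|A_{ul}\oplus A_{lu}|\le\mu$. The two objects are therefore equivalent, and by transitivity they are flat. Lemma \ref{lem:groups} assigns to them one subgroup $G_e$ of rank $\mu$.

By (ii), (iii) and (R), we have $\Hh([\Z]_{z_u-\Delta}\mid T_{z_u},\W)=r_u$. A user $k$ that is not a neighbor of $u$ has no jamming in this block, so $\Hh([\X_k]_{z_u-\Delta-\delta_k}\mid T_{z_u},\W)=0$. For a neighbor $l$ we have $z_u-\delta_l=y_{\{u,l\}}$. Thus, given $(T_{z_u},\W)$, the vectors $[\Z]_{z_u-\Delta}$ and $\sum_lA_{ul}$ determine each other up to negligible entropy, by (R). Since the users are independent,
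\[
r\Big(\sum_{e\ni u}G_e\Big)=\Big|\bigoplus_lA_{ul}\Big|=r_u .
\]
When $u$ is a point $p$, this rank is $\mu$, so all the subgroups $G_e$ with $e\ni p$ coincide. Call their common value $G_p$. When $u$ is a constraint $C$, the equation reads $r(\sum_{p\in C}G_p)=r_C$. The system is realizable.\hfill$\square$

\section{The Rank System of a Program}\label{app:program}
We prove Proposition \ref{prop:program}.

\subsection{Encoding Operator Equations}
Consider finitely many polynomial equations, with integer coefficients, in noncommuting symbols. Move negative terms to the other side and introduce a symbol for each subexpression. The equations then become \emph{gates} of the forms $T''=T'T$ and $T''=T+T'$. We include the symbols $0$ and $1$, the gate $0=0+0$, and the gates $T=1T$ and $T=T1$ for every symbol $T$. Some symbols also have a prescribed rank $r_T$.

The points are $a_1,a_2,a_3$, three points $T_{12},T_{23},T_{13}$ for each symbol, and one point $q$ for each addition gate. Writing $\langle C\rangle$ for $r_C$, the constraints are
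\begin{align*}
&\langle a_1,a_2,a_3\rangle=3\mu,\qquad\langle a_1,1_{12}\rangle=\langle a_2,1_{23}\rangle=2\mu,\\
&\langle a_i,a_j,T_{ij}\rangle=\langle a_j,T_{ij}\rangle=2\mu&&\text{for every symbol and }i<j,\\
&\langle T_{12},T'_{23},T''_{13}\rangle=2\mu&&\text{for a gate }T''=T'T,\\
&\langle q,a_3,T_{12}\rangle=\langle q,a_2,T'_{13}\rangle=\langle q,1_{23},T''_{12}\rangle=2\mu&&\text{for a gate }T''=T+T',\\
&\langle a_1,T_{12}\rangle=\mu+r_T&&\text{when $r_T$ is prescribed.}
\end{align*}

Suppose that this system is realized, and denote each subgroup by the name of its point. The sum $a_1+a_2+a_3$ is direct. The subgroup $T_{ij}$ is a complement of $a_j$ in $a_i+a_j$. It is therefore the graph $\{v-Tv:v\in a_i\}$ of a homomorphism $a_i\to a_j$. The maps $1_{12}$ and $1_{23}$ are isomorphisms, and we use them to identify the three summands with one group $V$.

A product constraint says that $T''_{13}\subseteq T_{12}+T'_{23}$, which means that the corresponding maps compose. In particular, the three points of a symbol describe the same endomorphism of $V$. For an addition gate, the first two constraints put $q$ inside
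\[
(T_{12}+a_3)\cap(T'_{13}+a_2)=\{(v,-Tv,-T'v):v\in V\}.
\]
This subgroup has rank $2\mu+2\mu-3\mu=\mu$, so it equals $q$. The third constraint says that $q\subseteq T''_{12}+1_{23}$, which means $T''=T+T'$. Thus all the equations hold for endomorphisms of $V$.

Let $U\subseteq a_1$ belong to $\Fs$. Then $U\cap\ker T=U\cap T_{12}$, and the copy of $TU$ in $a_2$ is $(U+T_{12})\cap a_2$. Both belong to $\Fs$, and modularity gives
\begin{equation}\label{eq:nullity}
r(TU)=r(U)-r(U\cap\ker T).
\end{equation}
Applied to $T=1$ and to its inverse, this shows that the identification of $a_1$ with $a_2$ preserves membership in $\Fs$ and rank. The last constraint now says that $r(TV)=r_T$.

In the other direction, suppose that rational matrices of size $\mu N$ have the prescribed ranks $r_TN$ and satisfy each gate up to an error of rank $o(N)$. Take the three coordinate summands, the graphs of the matrices, and the subspaces $\{(v,-Tv,-T'v)\}$. All have dimension $\mu N$, and each constraint holds up to $o(N)$. So the system is approximately representable.

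\subsection{The Equations}
A FRACTRAN program is a finite list of positive fractions. It repeatedly multiplies the current integer by the first fraction that gives an integer, and it halts when there is none. Conway \cite{conway} showed that such programs can simulate any Turing machine. Fix one whose set $\Hs$ of positive halting inputs is non-recursive.

Let $P$ be a common denominator of its fractions. Each residue $r\in\{0,\dots,P-1\}$ is either \emph{halting}, or \emph{running} with a multiplier $\lambda_r>0$ that applies to all integers congruent to $r$ modulo $P$. Put $\lambda_r=1$ for halting residues. For $v\in\mathbb Z$, let $\chi(v)=0$ if the program halts when started from $v$, and let $\chi(v)=1$ otherwise.

The symbols are $\sigma,\tau$ and their inverses, $A,A',b,b_0,\dots,b_{P-1}$, and $c,c',\pi,s,s',y,e$. We write
\[
T^{(i,j)}=\sigma^i\tau^jT\tau^{-j}\sigma^{-i},\qquad DT=ATA-T,\qquad D'T=A'TA'-T .
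\]
Besides the equations defining the two inverses, we impose, for every residue $r$,
\begin{gather}
\sigma\tau=\tau\sigma,\qquad A\tau=\tau A,\qquad A'\sigma=\sigma A',\qquad AA'=A'A,\label{eq:E1}\\
b^{(1,-1)}=b,\qquad b_r^{(-P,\lambda_rP)}=b_r,\qquad D'b_r=D'b,\qquad
D\big(b_r^{(r,0)}\big)=\begin{cases}D\big(b^{(\lambda_rr,0)}\big),&r\text{ running},\\0,&r\text{ halting},\end{cases}\label{eq:E2}\\
cc'=c'c,\qquad\pi^2=\pi,\qquad\pi c=c\pi,\qquad\pi c'=0,\qquad c=sc',\label{eq:E3}\\
c\sigma=\sigma c,\qquad cA=Ac,\qquad cA'=A'c,\qquad yc\sigma=c\sigma y,\qquad y=b+cs',\label{eq:E4}\\
ce=0,\qquad\pi e=e,\qquad(DD'y)^2e=e.\label{eq:E5}
\end{gather}
These equations do not depend on $\nu$. The input enters only through the ranks
\begin{equation}\label{eq:ranks}
\mu=\frac{(\nu+1)(\nu+2)}2,\qquad r_\pi=\nu+1,\qquad r_{c\pi}=\nu,\qquad r_e=1 .
\end{equation}
Let $\Sigma(\nu)$ be the resulting rank system.

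\subsection{Halting Inputs Are Not Realizable}
Suppose that $\nu\in\Hs$ and that $\Sigma(\nu)$ is realized.

\emph{The program.} Put $f(v)=DD'(b^{(v,0)})$. By \eqref{eq:E1}, the operations $D$ and $D'$ commute. Conjugation by $\sigma$ commutes with $D'$, and conjugation by $\tau$ commutes with $D$. For $v=Pk+r$, the second and third equations of \eqref{eq:E2} give
\[
f(v)=DD'\big(b_r^{(v,0)}\big)=D'D\big(b_r^{(r,\lambda_rPk)}\big).
\]
If $r$ is halting, this is zero. If $r$ is running, the last and first equations of \eqref{eq:E2} show that it equals $D'D(b^{(\lambda_rr,\lambda_rPk)})=f(\lambda_rv)$. Following the computation from $\nu$ until it halts, we find that $f(\nu)=0$.

\emph{Reading the input from the ranks.} Put $U_k=c^kV$ and $E_k=c^k\pi V$. By \eqref{eq:E3}, both $E_k$ and $c'U_k$ lie in $U_k$. Their intersection is zero, since $E_k\subseteq\pi V$ and $c'U_k\subseteq\ker\pi$. Also $s$ maps $c'U_k$ onto $U_{k+1}$. Hence
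\[
r(U_k)\ge r(E_k)+r(U_{k+1}).
\]
By \eqref{eq:nullity} and \eqref{eq:ranks}, $\pi V\cap\ker c$ has rank one. So $r(E_k)\ge\nu+1-k$. Summing over $0\le k\le\nu$ gives $\mu=r(U_0)\ge\mu+r(U_{\nu+1})$, and therefore $c^{\nu+1}=0$. It follows that $E_\nu$ lies in $\pi V\cap\ker c$. Its rank is at least one, so
\begin{equation}\label{eq:last}
\pi V\cap\ker c=c^\nu\pi V .
\end{equation}

\emph{The contradiction.} By \eqref{eq:E4} and $c^{\nu+1}=0$,
\[
yc^\nu=y(c\sigma)^\nu\sigma^{-\nu}=c^\nu\sigma^\nu(b+cs')\sigma^{-\nu}=c^\nu b^{(\nu,0)}.
\]
Since $c$ commutes with $A$ and $A'$, we get $(DD'y)c^\nu=c^\nu f(\nu)=0$. The first two equations of \eqref{eq:E5}, together with \eqref{eq:last}, give $eV\subseteq c^\nu V$. Thus $(DD'y)e=0$, and the last equation of \eqref{eq:E5} gives $e=0$. This contradicts $r_e=1$.

\subsection{Non-Halting Inputs Are Approximately Representable}
Let $\chi(\nu)=1$. We first solve the equations exactly in infinite dimension.

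Let $\Omega$ be the set of triples $(S,S',o)$, where $S$ and $S'$ are finite subsets of $\mathbb Z$ and $o=(o_1,o_2)\in\mathbb Z^2$. Consider the rational vector space with basis $\Omega$. The operator $\sigma$ adds one to $o_1$, and $\tau$ adds one to $o_2$. The operator $A$ toggles the membership of $o_1$ in $S$, and $A'$ toggles that of $o_2$ in $S'$. Then \eqref{eq:E1} holds.

For a function $\phi:\mathbb Z^2\to\mathbb Q$, let $b_\phi$ be the diagonal operator with entries
\[
b_\phi(S,S',o)=\sum_{i\in S,\ j\in S'}\phi(i-o_1,j-o_2).
\]
The conjugate $b_\phi^{(i,j)}$ corresponds to the translate $\phi(\cdot+i,\cdot+j)$. The operator $Db_\phi$ depends only on $\phi(0,\cdot)$, and $D'b_\phi$ depends only on $\phi(\cdot,0)$. The operator $DD'b_\phi$ is diagonal with entries $\pm\phi(0,0)$.

Let $b$ correspond to $\phi(i,j)=\chi(i+j)$, and let $b_r$ correspond to
\[
\phi_r(i,j)=\begin{cases}
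\chi(\lambda_ri+j),&i\equiv r\pmod P\text{ and $r$ is running},\\
\chi(i+j/\lambda_r),&i\not\equiv r\pmod P\text{ and }j/\lambda_r\in\mathbb Z,\\
0,&\text{otherwise.}\end{cases}
\]
The function $\phi_r$ is invariant under translation by $(-P,\lambda_rP)$. We have $\phi_r(i,0)=\chi(i)$ for all $i$, because $\chi$ is unchanged by a step of the program and vanishes on halting residues. Finally, $\phi_r(r,j)$ equals $\chi(\lambda_rr+j)$ if $r$ is running, and zero if $r$ is halting. Hence \eqref{eq:E2} holds.

Now take one copy of this space for each \emph{cell} $(i,j)$ with $i,j\ge0$ and $i+j\le\nu$. There are $\mu$ cells. The operators defined so far act in the same way on every cell. Define the remaining ones as follows, with the convention that a map leaving the set of cells is zero:
\begin{itemize}
\item $c$, $c'$ and $s$ move cell $(i,j)$ to $(i+1,j)$, $(i,j+1)$ and $(i+1,j-1)$, respectively;
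\item $\pi$ projects onto the cells with $j=0$, and $e$ projects onto the cell $(\nu,0)$;
\item $y$ acts on cell $(i,j)$ as $b^{(i,0)}$;
\item $s'$ applies $b^{(i,0)}-b$ to cell $(i,j)$ and moves the result to $(i-1,j)$.
\end{itemize}
Equations \eqref{eq:E3} and \eqref{eq:E4}, and the first two equations of \eqref{eq:E5}, hold by inspection. On the cell $(\nu,0)$, the operator $DD'y$ is diagonal with entries $\pm\chi(\nu)=\pm1$. So the last equation of \eqref{eq:E5} holds too.

To pass to finite dimension, keep only the $N=4^MM^2$ triples with $S,S'\subseteq\{1,\dots,M\}$ and $o\in\{1,\dots,M\}^2$. Make $\sigma$ and $\tau$ cyclic shifts. All the other operators preserve the resulting space, which has dimension $\mu N$. The ranks of $\pi$, $c\pi$ and $e$ are exactly $N$ times those in \eqref{eq:ranks}. Every equation still holds on each basis vector whose position $o$ is farther than a fixed distance from the boundary of the square. So every gate holds up to an error of rank $O(N/M)$. Letting $M\to\infty$ shows that $\Sigma(\nu)$ is approximately representable.\hfill$\square$

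\end{document}
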